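\documentclass[aps,prd,a4paper,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kt}{\widetilde{\kappa}_\gamma}
\newcommand{\Eff}{\mathcal{E}}
\allowdisplaybreaks

\begin{document}

\title{Optimal test of $WW\gamma$ vertex in radiative muon decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay $\mu\to e\gamma\nu_\mu\bar\nu_e$ has been proposed as a probe of the
$W$-boson magnetic coupling $\kappa_\gamma$, with a projected error of
$2.6\times10^{-3}$ from $10^{19}$ muons. The proposal uses an asymmetry under
the exchange of electron and photon energies. We determine the best precision
that this decay allows at tree level. No measurement on $N$ decays, even with
entangled muon spins and detected neutrinos, has an error below
$(m_W/m_\mu)^2\sqrt{120\pi/(\alpha N)}$. This limit is sharp and equals $0.042$
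for $N=10^{19}$, so the earlier projection cannot be realized. We locate the
discrepancy in the error assigned to the asymmetry, which in fact gives
$\delta\kappa_\gamma>0.13$. We then construct a polynomial event weight that
reaches $0.085$. It needs at least $2.5$ times fewer muons than the best use of
the asymmetry, and its error is within $5\%$ of the smallest one obtainable from
the two energies and the opening angle. Measuring the photon helicity lowers the
error to $0.051$. Polarized muons give linear sensitivity to the $CP$ violating
coupling as well. All results are derived analytically.
\end{abstract}

\maketitle

\section{Introduction}

The gauge structure of the standard model (SM) fixes the magnetic moment of the
$W$ boson. In the usual parametrization of the $WW\gamma$
vertex~\cite{Hagiwara}, $\eta_\gamma\equiv\kappa_\gamma-1$ vanishes at tree
level, and loops generate at most about $10^{-2}$~\cite{Couture}. The LEP
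average is $\kappa_\gamma=0.982\pm0.042$~\cite{PDG}, and the vertex continues to
be studied with real photons at the LHC~\cite{ATLAS}. It is natural to ask
whether the very large samples foreseen at muon facilities can compete with
these measurements.

Radiative muon decay has long been known in the Fermi
theory~\cite{Fronsdal,Eckstein,Kuno}, and the effect of an intermediate boson
was considered early on~\cite{NC}. The SM $W$-propagator terms and the one-loop
QED corrections are given in Refs.~\cite{FaelW,FaelNLO}. Karan, Mandal and
Sinha~\cite{KMS} observed that the part of the SM rate which is odd under
$E_e\leftrightarrow E_\gamma$ vanishes on a surface inside the phase space. From
an asymmetry that diverges on this surface they estimated
$\delta\eta_\gamma=2.6\times10^{-3}$ for $10^{19}$ muons, or a $3.9\sigma$
signal for $\eta_\gamma=0.01$. They left the optimization of the analysis open.
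Recently Rajaraman and Sheu~\cite{RS} computed the interference of dimension
seven and eight operators with the SM amplitude, for unpolarized muons and
massless electrons, and made a binned likelihood study. One of their operator
structures is the one induced by $\eta_\gamma$. Neither work determines the best
possible precision.

In this paper we solve that problem, in the tree-level approximation used in
Ref.~\cite{KMS}. We show that every locally unbiased determination of
$\eta_\gamma$ from $N$ muon decays obeys
\begin{equation}
\label{eq:limit}
\delta\eta_\gamma\;\ge\;\delta_0\equiv
\frac{m_W^2}{m_\mu^2}\sqrt{\frac{120\pi}{\alpha N}}
=0.0416\,\sqrt{\frac{10^{19}}{N}},
\end{equation}
and that the constant cannot be improved, apart from negligible electron mass
terms. The error quoted in Ref.~\cite{KMS} is sixteen times smaller than
$\delta_0$, so neither we nor anyone else can match that number. We recompute
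the error of the asymmetry and give simple observables that provably do better
with the same muons. Our statistical tools are optimal
observables~\cite{Atwood,Davier,Diehl} and the quantum Cram\'er--Rao
bound~\cite{Helstrom,Braunstein}. The latter has been applied to spin states at
colliders in Ref.~\cite{Ai}. Here we apply it to the entire final state of the
decay.

In Sec.~\ref{Sec:theory} we derive the decay rate for each photon helicity,
keeping the electron mass and the muon polarization. The observables are
constructed and compared with the asymmetry in Sec.~\ref{Sec:obs}.
Section~\ref{Sec:sens} contains the proof of Eq.~\eqref{eq:limit} and the
resulting sensitivities, and Sec.~\ref{Sec:conclusion} our conclusions. The
integrals are evaluated in Appendix~\ref{Sec:Appendix}.

\section{Theoretical Framework}
\label{Sec:theory}

We consider a free $\mu^-$ at rest and set $m_\mu=1$. The momenta of the muon,
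electron, photon and neutrino pair are $p_m$, $p_e$, $k$ and $q$. We write
$r=m_e/m_\mu$, $\rho=m_\mu^2/m_W^2=1.728\times10^{-6}$ and
\begin{gather}
x=2E_e,\qquad y=2E_\gamma,\qquad z=2p_e\!\cdot\!k,\qquad u=z/y,\qquad
w=q^2=1+r^2-x-y+z,\nonumber\\
a=2k\!\cdot\!q=y-z,\qquad b=2p_e\!\cdot\!q=1-r^2-w-y,\qquad
h=2p_m\!\cdot\!q=1-r^2+w-z.
\label{eq:var}
\end{gather}
The soft photon current $J=p_e/z-p_m/y$ satisfies $J\cdot k=0$ and
\begin{equation}
\label{eq:ell}
D\equiv-J^2=\frac{\ell}{yz},\qquad
\ell=x-u-\frac{r^2}{u}=(1-u)\Big(1-y-\frac{r^2}{u}\Big)-w .
\end{equation}
Since $yz\ell=4|\bm p_e\times\bm k|^2$, the physical region is $0<y<1$, $0<u<1$,
$w\ge0$, $\ell\ge0$. An integral without further specification runs over this
region with the measure $dx\,dy\,dz=y\,dy\,du\,dw$.

The dimension four anomalous couplings to a real photon are~\cite{Hagiwara}
\begin{equation}
\delta\mathcal L=-ie\,W^\dagger_\mu W_\nu
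\big(\eta_\gamma F^{\mu\nu}+\kt\widetilde F^{\mu\nu}\big).
\end{equation}
The couplings $\lambda_\gamma$ and $\widetilde\lambda_\gamma$ cost a further
factor $\rho$ and are left out. Let $\epsilon$ be the conjugated photon
polarization vector, $j_m^\alpha=\bar u_\nu\gamma^\alpha P_Lu_\mu$ and
$j_e^\alpha=\bar u_e\gamma^\alpha P_Lv_\nu$, and define
\begin{gather}
X_e=j_m^\alpha\;\bar u_e\slashed\epsilon\slashed k\gamma_\alpha P_Lv_\nu,\qquad
X_m=j_e^\alpha\;\bar u_\nu\gamma_\alpha P_L\slashed k\slashed\epsilon\,u_\mu,
\nonumber\\
\Phi=(j_m\!\cdot\!k)(j_e\!\cdot\!\epsilon)-(j_m\!\cdot\!\epsilon)(j_e\!\cdot\!k).
\end{gather}
Reducing the products of three Dirac matrices gives
$X_e=\widetilde\Phi+\Phi$ and $X_m=\widetilde\Phi-\Phi$, where
$\widetilde\Phi=\pm i\varepsilon_{\alpha\beta\gamma\delta}
\epsilon^\alpha k^\beta j_m^\gamma j_e^\delta$. We absorb this convention
dependent sign in $\kt$. Emission from the $W$ involves one more propagator than
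emission from the leptons, and hence a relative factor $-\rho$. The three
diagrams, Eqs.~(1)--(3) of Ref.~\cite{KMS} with the $\kt$ vertex added, sum to
\begin{align}
\mathcal M&\propto 2(J\!\cdot\!\epsilon)\,j_m\!\cdot\!j_e+\frac{X_e}{z}
+\frac{X_m}{y}-\rho\big(\eta_\gamma\Phi-i\kt\widetilde\Phi\big)
=2(J\!\cdot\!\epsilon)\,j_m\!\cdot\!j_e+c_-^*X_e+c_+X_m,
\label{eq:amp}\\
c_-&=\frac1z-\zeta,\qquad c_+=\frac1y+\zeta,\qquad
\zeta=\frac\rho2\,(\eta_\gamma+i\kt).\nonumber
\end{align}
The anomalous vertex therefore only shifts the coefficients of the two magnetic
terms of ordinary bremsstrahlung. We have dropped the SM terms of order
$\rho$~\cite{FaelW}. They belong in the SM prediction, but they change a
statistical error only at relative order $\rho$.

To square Eq.~\eqref{eq:amp}, we Fierz transform the neutrinos into one current.
Integrating over their momenta gives the tensor
$q^\alpha q^\beta-q^2g^{\alpha\beta}$. If the left-handed electron and muon
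spinors have densities $P_L\slashed U$ and $P_L\slashed V$, the contraction with
this tensor is proportional to
\begin{equation}
T(U,V)=(2q\!\cdot\!U)(2q\!\cdot\!V)+w\,(2U\!\cdot\!V).
\end{equation}
Without a photon, $U=p_e$ and $V=p_m-S$, where $S=(0,\bm P)$ is the muon
polarization.

The photon acts on these spinors as a Lorentz transformation, a fact familiar
from the theory of radiation zeros~\cite{BKB}. The matrix
$P_L\slashed k\slashed\epsilon$ vanishes for one photon helicity and
$P_L\slashed k\slashed\epsilon^*$ for the other. Hence $X_e$ contributes to only
one helicity, labelled $-$, and $X_m$ only to the other, labelled $+$. Up to a
multiple of $k$ we have
$J=-(J\cdot\epsilon^*)\epsilon-(J\cdot\epsilon)\epsilon^*$, and
$2|J\cdot\epsilon|^2=D$. For helicity $+$ it follows that
\begin{equation}
P_L\big(2J\!\cdot\!\epsilon+c\,\slashed k\slashed\epsilon\big)
=2(J\!\cdot\!\epsilon)\,P_L\big(1-\slashed k\slashed K\big),\qquad
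K=\frac{\mathrm{Re}\,c\;J+\mathrm{Im}\,c\;J_\perp}{D}.
\end{equation}
Here $J_\perp=(0,\sqrt D\,\hat{\bm n})$, and the unit normal $\hat{\bm n}$ to
the $e\gamma$ plane is oriented so that
$P_L\slashed k\slashed J_\perp=iP_L\slashed k\slashed J$. For helicity $-$ the
same formula applies to the electron spinor, with $\epsilon\to\epsilon^*$.
Because $K\cdot k=0$,
\begin{equation}
(1-\slashed k\slashed K)\,\slashed U\,(1-\slashed K\slashed k)
=\slashed U+(2k\!\cdot\!U)\slashed K-(2K\!\cdot\!U)\slashed k
-K^2(2k\!\cdot\!U)\slashed k .
\end{equation}
The squared amplitudes are thus obtained by replacing $T(p_e,V)$ with
$2e^2f_\pm$, where
\begin{gather}
f_-=T\big(L_{c_-}[p_e],V\big),\qquad f_+=T\big(p_e,L_{c_+}[V]\big),
\label{eq:master}\\
L_c[U]=DU+\mathrm{Re}\,c\;\Lambda[U]+\mathrm{Im}\,c\;\Lambda_\perp[U]
+|c|^2(2k\!\cdot\!U)\,k,\qquad
\Lambda[U]=(2k\!\cdot\!U)J-(2J\!\cdot\!U)k,\nonumber
\end{gather}
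and $\Lambda_\perp$ is $\Lambda$ with $J\to J_\perp$. The electron and photon
phase space is $dx\,dy\,dz/(256\pi^4)$. For ordinary decay at $r=0$, the
integral of $T(p_e,p_m)=x(3-2x)$ over the electron phase space is
$1/(32\pi^2)$. Taking the ratio,
\begin{equation}
\label{eq:rate}
\frac{1}{\Gamma_\mu}\frac{d^3\Gamma}{dx\,dy\,dz}=\frac\alpha\pi\,f,\qquad
f=f_-+f_+,\qquad \Gamma_\mu=\frac{G_F^2m_\mu^5}{192\pi^3}.
\end{equation}
For polarized muons $f$ also depends on the orientation of the event, over which
Eq.~\eqref{eq:rate} is to be averaged.

We now set $V=p_m$. The product $U'\cdot\Lambda[U]$ is antisymmetric in $U,U'$
and vanishes for $U'=k$. Together with $2p_m\cdot\Lambda[p_e]=2\ell$, this gives
$2q\cdot\Lambda[p_e]=2q\cdot\Lambda[p_m]=2\ell$. Therefore
\begin{align}
f_-&=D\,T_{em}+2\ell\,(h+w)\,\mathrm{Re}\,c_-+z\,T_{km}|c_-|^2,\nonumber\\
f_+&=D\,T_{em}+2\ell\,(b-w)\,\mathrm{Re}\,c_++y\,T_{ek}|c_+|^2,
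\label{eq:hel}
\end{align}
with $T_{em}=bh+wx$, $T_{km}=ah+wy$ and $T_{ek}=ab+wz$. From
Eqs.~\eqref{eq:var} and \eqref{eq:ell} one finds
\begin{align*}
T_{km}-T_{ek}&=a(a+3w),\\
T_{em}+y(h+w)+z(b-w)&=(1-r^2)^2+(1+r^2)w-2w^2-yz,\\
yT_{km}+zT_{ek}&=(1+r^2)a^2+2w(y^2+z^2)+2yz\ell .
\end{align*}
The sum over helicities then becomes
\begin{equation}
\label{eq:f}
f=f_0-\rho\,\eta_\gamma\,g+|\zeta|^2Q,\qquad f_0=\frac{F}{yz},
\end{equation}
where
\begin{align}
F&=(1+r^2)a^2+2w(y^2+z^2)+2\ell\big[(1-r^2)^2+(1+r^2)w-2w^2\big],
\label{eq:F}\\
g&=a(a+3w)+\ell\,(a+4w),\label{eq:g}\\
Q&=z(ah+wy)+y(ab+wz).\label{eq:Q}
\end{align}
The function $f_0$ is the known Fermi theory spectrum. At $r=0$, $g$ equals
$-2\mathcal F_7$ in the notation of Ref.~\cite{RS}, which provides an
independent check.

The form \eqref{eq:g} shows that $g\ge0$ in the whole physical region, for any
electron mass. The interference shifts the rate in the same direction
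everywhere, so it partly cancels in any difference of rates. It is also bounded
relative to the SM rate. At $r=0$ we have
$F-yg=2wz(y+z)+2\ell(1-w+2wb)\ge0$, and hence
\begin{equation}
\label{eq:score}
0\le s\equiv\frac{g}{f_0}\le z\le1 .
\end{equation}

\section{Observables and asymmetry}
\label{Sec:obs}

In this section we put $r=0$, as is done for the asymmetry in Ref.~\cite{KMS}.
All the integrals below converge without soft or collinear cuts.

Give each radiative event a weight $\omega(x,y,z)$ and add up the weights from
$N$ muon decays. To leading order in $\alpha$, the sum has mean
$N(\alpha/\pi)\int\omega f$ and variance $N(\alpha/\pi)\int\omega^2f_0$. By
Eq.~\eqref{eq:f}, it determines $\eta_\gamma$ with the error
\begin{equation}
\label{eq:eff}
\delta\eta_\gamma=\frac{\delta_0}{\sqrt{\Eff[\omega]}},\qquad
\Eff[\omega]=120\,\frac{\big(\int\omega g\big)^2}{\int\omega^2f_0}.
\end{equation}
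The number of muons needed for a given error is inversely proportional to the
efficiency $\Eff$. By the Cauchy--Schwarz inequality the best weight is
$\omega=s$, with
\begin{equation}
\Eff_{\rm opt}=120\int\frac{g^2}{f_0}.
\end{equation}
This weight attains the Cram\'er--Rao bound for the distribution in $x,y,z$, so
no other analysis of these variables does better~\cite{Atwood,Davier,Diehl}.

A low order polynomial comes close to the optimum. We choose
\begin{equation}
\label{eq:w1}
\omega_1=yz\,(a+3w)=yz\,(3-3x-2y+2z).
\end{equation}
The integrals in Table~\ref{tab:mom} of the appendix give
\begin{equation}
\label{eq:E1}
\Eff[\omega_1]=\frac{3456}{14525}=0.2379 .
\end{equation}
To bound $\Eff_{\rm opt}$ from above, we split $F=\sum_iF_i$ and $g=\sum_ig_i$
as follows:
\begin{equation}
\label{eq:split}
\begin{aligned}
F_1&=a^2,& F_2&=2wy^2(1+u^2),& F_3&=2\ell(1-w)(1+2w),\\
g_1&=a\big(a-\ell+\tfrac12w\big),\quad& g_2&=\tfrac12w(5a-3\ell),\quad&
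g_3&=\tfrac12\ell(4a+11w).
\end{aligned}
\end{equation}
The $F_i$ are positive, so $g^2/F\le\sum_ig_i^2/F_i$. In the second term we use
$1/(1+u^2)\le1-u^2+u^4$. In the third we use
\begin{equation}
\frac{1}{(1-w)(1+2w)}\le\frac{1+\frac12w(1-2w)^2}{(1-w)(1+2w)}
=1-\frac w2+\frac{w^2}{2(1-w)}\le1-\frac w2+\frac{w^2}{2y},
\end{equation}
where the last step follows from $b\ge0$. The three integrals are now
elementary and are listed in Eq.~\eqref{eq:U}. They give
\begin{equation}
\label{eq:Eopt}
\Eff_{\rm opt}\le\frac18+\frac{11}{160}+\frac{287}{4320}=\frac{281}{1080}<0.2602 .
\end{equation}
The error obtained with $\omega_1$ thus exceeds the optimal one by less than
$5\%$.

We turn next to the asymmetry of Ref.~\cite{KMS}. Let a bar denote the exchange
$x\leftrightarrow y$ at fixed $z$, which preserves $w$, the physical region and
the measure. The quantities defined in that paper are
\begin{equation}
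R_\eta=\frac{f-\bar f}{f+\bar f},\qquad A_\eta=\frac{R_\eta}{R_{\rm SM}}-1,
\end{equation}
and $R_{\rm SM}$ vanishes on the null surface. Suppose that a small bin and its
mirror image contain $n$ events in total. The division of these events between
the two bins is binomial, so
\begin{equation}
\label{eq:dA}
\delta R_\eta=\sqrt{\frac{1-R_{\rm SM}^2}{n}},\qquad
\delta A_\eta=\frac{1}{|R_{\rm SM}|}\sqrt{\frac{1-R_{\rm SM}^2}{n}} .
\end{equation}
In Sec.~IV of Ref.~\cite{KMS} the binomial formula is applied to $A_\eta$
itself. This omits the factor $1/|R_{\rm SM}|$, and the bins retained there are
those in which that factor is largest. Once it is restored, the pole cancels
between the signal and its error. Since
$\partial R_\eta/\partial\eta_\gamma=-\frac12\rho(1-R_{\rm SM}^2)(s-\bar s)$, we
have at leading order in $\eta_\gamma$
\begin{equation}
\label{eq:bin}
\Big(\frac{A_\eta}{\delta A_\eta}\Big)^2
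=\frac n4\,\rho^2\eta_\gamma^2\,(1-R_{\rm SM}^2)(s-\bar s)^2
\le\frac n4\,\rho^2\eta_\gamma^2z^2 ,
\end{equation}
where we used Eq.~\eqref{eq:score}. The zero found in Ref.~\cite{KMS} exists,
but the divergence of $A_\eta$ brings no statistical gain.

We can now bound what the asymmetry achieves when it is measured over the whole
phase space and all points are combined optimally. Summing Eq.~\eqref{eq:bin}
over pairs of bins gives, in the limit of small bins,
\begin{equation}
\Eff_A=60\int\frac{f_0\bar f_0}{f_0+\bar f_0}\,(s-\bar s)^2
=\Eff_{\rm opt}-60\int\frac{(g+\bar g)^2}{f_0+\bar f_0}.
\end{equation}
The second equality holds because the two integrands add up to
$f_0s^2+\bar f_0\bar s^2$. By the Cauchy--Schwarz inequality, the subtracted
term is at least $\Eff[\omega]$ for every weight with $\bar\omega=\omega$. We
take $\omega_2=z(1+30zw)$, for which Table~\ref{tab:mom} gives
$\Eff[\omega_2]=6241/37125$. Hence
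\begin{equation}
\label{eq:EA}
\Eff_A\le\frac{281}{1080}-\frac{6241}{37125}<0.0921,\qquad
\frac{\Eff[\omega_1]}{\Eff_A}>2.5 .
\end{equation}
Keeping only a neighborhood of the null surface lowers $\Eff_A$ further.

More information is available if the photon helicity is recorded, because the
two helicities interfere with opposite signs. Write
$f_\pm=F_\pm/(yz)-\rho\eta_\gamma g_\pm+\dots$. Using $ab-wz=y\ell$ in
Eq.~\eqref{eq:hel}, we obtain
\begin{equation}
\label{eq:plus}
g_+=-\ell(1-2w)-2wz,\qquad
F_+=\ell\big[(1+2w)(1-w-y)+(1-2w)z\big]+2wz^2,
\end{equation}
with $g_-=g-g_+$ and $F_-=F-F_+$. We apply the weight $yz$ to each helicity
sample and combine the two results. Their efficiencies add, and
Eq.~\eqref{eq:helmom} gives
\begin{equation}
\label{eq:Ehel}
\Eff_{\rm hel}=120\Big(\frac{121}{30912}+\frac{9}{5824}\Big)=0.655 .
\end{equation}

Finally, $\kt$ enters Eq.~\eqref{eq:f} only quadratically, as noted in
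Ref.~\cite{KMS}, but this is no longer so for polarized muons. The vector
$J_\perp$ is orthogonal to $p_m$, $p_e$ and $k$. It follows that
$T(\Lambda_\perp[p_e],V)=wz\,(2J_\perp\cdot V)$ and
$T(p_e,\Lambda_\perp[V])=-T_{ek}\,(2J_\perp\cdot V)$, so that
Eq.~\eqref{eq:master} contains the linear term
\begin{equation}
\label{eq:Todd}
\Delta f=-\rho\,\kt\sqrt D\,(ab+2wz)\;\bm P\!\cdot\!\hat{\bm n}.
\end{equation}
It is isolated by the triple product weight
$\sqrt{yz\ell}\,\hat{\bm P}\cdot\hat{\bm n}
=\pm2\hat{\bm P}\cdot(\bm p_e\times\bm k)$. The average over orientations
supplies a factor $1/3$ in both the mean and the variance. With
Eq.~\eqref{eq:Tmom} we find
\begin{equation}
\label{eq:Et}
\Big(\frac{\delta_0}{\delta\kt}\Big)^2
=40|\bm P|^2\,\frac{\big[\int\ell(ab+2wz)\big]^2}{\int\ell F}
=0.0116\,|\bm P|^2 .
\end{equation}

\section{Sensitivity and analysis}
\label{Sec:sens}

We now prove Eq.~\eqref{eq:limit}, without any assumption about what is
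measured. The only input is the branching fraction that the anomalous amplitude
would produce by itself,
\begin{equation}
B=\frac\alpha\pi\,|\zeta|^2\int Q .
\end{equation}
At $r=0$ each of the two terms in Eq.~\eqref{eq:Q} is non-negative and
integrates to $1/240$; see Eq.~\eqref{eq:Qmom}. Increasing $r$ at fixed $y,u,w$
lowers $b$ and $h$ and shrinks the physical region. For every electron mass,
therefore,
\begin{equation}
\label{eq:B}
B\le\frac{\alpha\rho^2}{480\pi}\,(\eta_\gamma^2+\kt^2)
=\frac{\eta_\gamma^2+\kt^2}{4N\delta_0^2},
\end{equation}
with equality at $r=0$.

Regard the SM decay amplitude as a linear map $\mathcal W_0$ from the two muon
spin states to the space of all final states, radiative or not, normalized so
that $\mathcal W_0^\dagger\mathcal W_0=1$. The anomalous vertex adds a map
$\mathcal W_1$. Both maps commute with rotations. By Schur's lemma,
$\mathcal W_0^\dagger\mathcal W_1=\beta$ and
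$\mathcal W_1^\dagger\mathcal W_1=B$ are multiples of the unit matrix. The
lifetime is held fixed, since it defines $G_F$. The decay with anomalous
couplings is then described by
$\mathcal W=(\mathcal W_0+\mathcal W_1)/\sqrt{1+2\,\mathrm{Re}\,\beta+B}$, and
$\mathcal W_0^\dagger\mathcal W=C$ is again a number. It satisfies
\begin{equation}
\label{eq:C}
1-|C|^2=\frac{B-|\beta|^2}{1+2\,\mathrm{Re}\,\beta+B}
=B-\frac{|\beta+B|^2}{1+2\,\mathrm{Re}\,\beta+B}\le B .
\end{equation}

Now follow an arbitrary experiment under the two hypotheses. We include the
apparatus and its environment in the state vector. Every step other than a muon
decay is then a unitary operation which is the same under both hypotheses, and
it leaves the overlap of the two states unchanged. Each decay multiplies the
overlap by $C$. Because $C$ is a number, this is true even if the muon spins are
entangled or are prepared using earlier results. (The absence of a gain from
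such strategies for suitably covariant channels is known in quantum
metrology~\cite{Pirandola}.) After $N$ decays the states $\Psi_0$ and $\Psi$
have $\cos\Theta\equiv|\langle\Psi_0|\Psi\rangle|=|C|^N$, so
\begin{equation}
\label{eq:theta}
\sin^2\Theta\le1-(1-B)^N\le NB\le\frac{\eta_\gamma^2+\kt^2}{4\delta_0^2}.
\end{equation}
The right-hand side does not involve the SM amplitude. No zero of that
amplitude, or of any part of the rate, can weaken the bound.

The quantum Cram\'er--Rao theorem~\cite{Helstrom,Braunstein} states that, for a
one-parameter family of pure states, any estimator that is locally unbiased at
$\eta_\gamma=0$ has variance at least $1/I$, where
$I=\lim_{\eta_\gamma\to0}4\sin^2\Theta/\eta_\gamma^2$. It also states that some
measurement attains this variance. Equation~\eqref{eq:theta} with $\kt=0$ gives
$I\le1/\delta_0^2$, which is Eq.~\eqref{eq:limit}. The same argument gives
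$\delta\kt\ge\delta_0$.

To see that the limit is sharp, put $\kt=r=0$. The spin-summed tree-level
interference is real, because three independent momenta cannot form a
pseudoscalar. Hence
$\beta=-(\alpha/2\pi)\rho\eta_\gamma\int g=-3\alpha\rho\eta_\gamma/(160\pi)$.
The first form of Eq.~\eqref{eq:C} then gives
$I=[1-27\alpha/(160\pi)]/\delta_0^2$, which equals $1/\delta_0^2$ at the order
to which we work. This ideal measurement may act on the neutrinos.
Equation~\eqref{eq:Ehel} shows, however, that $1.24\,\delta_0$ is reached
without them.

Equation~\eqref{eq:theta} also restricts analyses that are biased or nonlinear.
Let $\Pi$ project on the outcomes for which a signal is announced, and let
$p_0=\|\Pi\Psi_0\|^2$ and $p_1=\|\Pi\Psi\|^2$. Resolving $\Psi$ along $\Psi_0$
and orthogonally to it gives, for $\kt=0$,
\begin{equation}
\sqrt{p_1}\le\sqrt{p_0}+\sin\Theta\le\sqrt{p_0}+\frac{|\eta_\gamma|}{2\delta_0}.
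\end{equation}
A $3.9\sigma$ threshold means $p_0<10^{-4}$. For $\eta_\gamma=0.01$ and
$N=10^{19}$ we obtain $p_1<0.017$. Whatever the analysis, the chance of finding
the signal projected in Ref.~\cite{KMS} is below $2\%$.

\begin{table}[h]
\caption{Statistical errors on $\eta_\gamma$ for $10^{19}$ muon decays and an
ideal detector. They scale as $N^{-1/2}$.}
\label{tab:res}
\begin{ruledtabular}
\begin{tabular}{lcc}
Method & $\Eff$ & $\delta\eta_\gamma$\\ \hline
Asymmetry $A_\eta$, optimally combined over phase space & $<0.0921$ & $>0.137$\\
Weight $yz$ & $0.209$ & $0.091$\\
Weight $\omega_1$ & $0.238$ & $0.085$\\
Any analysis of the two energies and the opening angle & $<0.2602$ & $>0.081$\\
Weight $yz$ with photon helicity & $0.655$ & $0.051$\\
Best possible measurement & $1$ & $0.042$
\end{tabular}
\end{ruledtabular}
\end{table}

The sensitivities are collected in Table~\ref{tab:res}. With the weight
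$\omega_1$, about $4\times10^{19}$ muons match the LEP error and about
$7\times10^{20}$ give $\delta\eta_\gamma=0.01$. An error of $2.6\times10^{-3}$
requires more than $2.5\times10^{21}$ muons with any method. For $10^{19}$
muons, Eq.~\eqref{eq:Et} gives $\delta\kt=0.39/|\bm P|$, which is far weaker
than the indirect limit from the neutron electric dipole
moment~\cite{Marciano}.

We close this section with the limitations of the analysis. Cuts, finite
resolution and backgrounds cannot evade Eqs.~\eqref{eq:limit} and
\eqref{eq:Eopt}, but they will enlarge the errors of our explicit observables.
By Eq.~\eqref{eq:score}, the interference changes the rate by a fraction of at
most $1.8\times10^{-6}|\eta_\gamma|$. The detector response and the SM
prediction must be known better than this, which is well beyond the one-loop
calculation of Ref.~\cite{FaelNLO}. That calculation also contains a $CP$
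conserving triple product, which has to be subtracted in a measurement of
Eq.~\eqref{eq:Todd}. Lastly, the anomalous vertex has been kept at tree level.
Inside loops it also affects non-radiative decay, through divergent
terms~\cite{Bailin} that require independent four-fermion counterterms.
Indirect constraints which assume values for those counterterms are not covered
by our bound.

\section{Conclusion}
\label{Sec:conclusion}

We have found the best statistical precision with which radiative muon decay can
measure the $WW\gamma$ vertex at tree level. It is
$(m_W/m_\mu)^2\sqrt{120\pi/(\alpha N)}$, so $10^{19}$ muons can at most equal
the LEP determination of $\kappa_\gamma$ and cannot resolve the SM loop
correction. The earlier projection of a $3.9\sigma$ signal came from an
underestimated error near the zero of the odd rate. The interference has a fixed
sign, and most of the information lies in the part of the rate that is even
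under the exchange of energies. The weight $yz(3-3x-2y+2z)$ retains this
information. It is more than $2.5$ times as efficient as the asymmetry, and no
analysis of the same variables can lower its error by as much as $5\%$. If the
photon helicity is measured, the gain over the asymmetry exceeds a factor of
seven.

\appendix
\section{Phase space integrals}
\label{Sec:Appendix}

Throughout this appendix $r=0$ and $\av{X}\equiv\int yz\,X$. The substitution
\begin{equation}
z=yu,\qquad a=y(1-u),\qquad w=(1-y)(1-u)\xi,\qquad \ell=(1-y)(1-u)(1-\xi)
\end{equation}
maps the physical region to the unit cube, with
$dx\,dy\,dz=y(1-y)(1-u)\,dy\,du\,d\xi$. Each monomial then integrates to a
product of three beta functions. With $n=i+j+k$,
\begin{equation}
\label{eq:mom}
\av{a^iw^j\ell^ky^mu^p}
=\frac{(i+m+3)!\;j!\;k!}{(n+m+5)!}\cdot\frac{(p+1)!\,(n+1)!}{(n+p+3)!}.
\end{equation}
All the integrals used in the text follow from this formula.

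For a weight $\omega=yz\lambda$, Eq.~\eqref{eq:eff} reads
$\Eff=120\av{\lambda g}^2/\av{\lambda^2F}$. The required values are given in
Table~\ref{tab:mom}. For example,
$(a+3w)g=a^3+6a^2w+9aw^2+\ell(a^2+7aw+12w^2)$ yields
$\av{(a+3w)g}=(720+720+432+120+168+144)/(30\cdot8!)=1/525$.

\begin{table}[h]
\caption{Integrals for the weights $yz$, $\omega_1$ and $\omega_2$. The $F_i$
are defined in Eq.~\eqref{eq:split}.}
\label{tab:mom}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$\lambda$ & $\av{\lambda g}$ & $\av{\lambda^2F_1}$ & $\av{\lambda^2F_2}$ &
$\av{\lambda^2F_3}$ & $\av{\lambda^2F}$ & $\Eff$\\ \hline
$1$ & $1/420$ & $1/840$ & $1/1680$ & $37/25200$ & $41/12600$ & $60/287$\\
$a+3w$ & $1/525$ & $1/1323$ & $31/75600$ & $527/793800$ & $83/45360$ &
$3456/14525$\\
$1/y+30uw$ & $79/12600$ & $121/18900$ & $1079/176400$ & $47/3024$ & $11/392$ &
$6241/37125$
\end{tabular}
\end{ruledtabular}
\end{table}

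The three terms that bound $\Eff_{\rm opt}/120=\av{g^2/F}$ are
\begin{align}
\av{g_1^2/F_1}&=\big\langle(a-\ell+\tfrac12w)^2\big\rangle
=\frac{120+12+3-48+24-6}{20\cdot7!}=\frac1{960},\nonumber\\
\av{g_2^2/F_2}&\le\frac18\Big\langle\frac{w(5a-3\ell)^2}{y^2}(1-u^2+u^4)
\Big\rangle
=\frac18\cdot\frac{150-60+18}{6!}
\Big(\frac1{30}-\frac1{280}+\frac1{1260}\Big)=\frac{11}{19200},
\label{eq:U}\\
\av{g_3^2/F_3}&\le\frac18\Big\langle\ell(4a+11w)^2
\Big(1-\frac w2+\frac{w^2}{2y}\Big)\Big\rangle
=\frac18\Big(\frac{457}{100800}-\frac{25}{72576}+\frac{29}{120960}\Big)
=\frac{287}{518400}.\nonumber
\end{align}

For the separate helicities, Eq.~\eqref{eq:plus} gives
\begin{equation}
\label{eq:helmom}
\av{g_+}=-\frac1{1120},\qquad \av{F_+}=\frac{13}{25200},\qquad
\av{g_-}=\frac{11}{3360},\qquad \av{F_-}=\frac{23}{8400}.
\end{equation}
For the triple product we use $ab+2wz=y\ell+3wz$ and find
\begin{equation}
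\label{eq:Tmom}
\int\ell(ab+2wz)=\Big\langle\frac{\ell^2}{yu}+\frac{3\ell w}{y}\Big\rangle
=\frac{13}{7200},\qquad
\int\ell F=\Big\langle\frac{\ell F}{y^2u}\Big\rangle=\frac{53}{4725}.
\end{equation}
Lastly, $T_{ek}=y\ell+2wz$ and $T_{km}=T_{ek}+a(a+3w)$, so the integrals needed
in Sec.~\ref{Sec:sens} are
\begin{align}
\int yT_{ek}&=\Big\langle\frac\ell u+2w\Big\rangle
=\frac1{360}+\frac1{720}=\frac1{240},\nonumber\\
\int zT_{km}&=\Big\langle\ell+2uw+\frac{a(a+3w)}{y}\Big\rangle
=\frac1{1440}+\frac1{1800}+\frac7{2400}=\frac1{240},
\label{eq:Qmom}\\
\int g&=\Big\langle\frac{g}{y^2u}\Big\rangle
=\frac{6+6+2+4}{4\cdot5!}=\frac3{80}.\nonumber
\end{align}

\end{document}
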